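\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bsgn}{\overline{\sgn}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{In and Out Shuffles on Many Piles:\\ Multiple Transitivity and Classification for Large Decks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_{k,n}$ be the group generated by the in and out perfect shuffles of $N=kn$ cards cut into $k$ piles. This group is known when $k=2$, and when $k$ and $n$ are powers of a common integer. For every $k$, we determine it for all but finitely many of the remaining $n$. If $N$ is even, it is an explicit subgroup of index $1$, $2$ or $4$ in $C_2\wr\Sym(N/2)$. If $N$ is odd, it contains the derived subgroup of a product of two such wreath products. This solves, for all large decks, a problem going back to Diaconis, Graham and Kantor. The proof is an elementary construction that moves any fixed number of cards independently. It also shows that the diameter has the optimal order $N\log N$ when $k\neq3$ and $k\nmid n$.
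\end{abstract}

\section{Introduction and statement of the result}

Let $k,n\geq2$, and put
\[
 N=kn,\qquad L=N-1,\qquad \Omega=\{0,1,\ldots,L\},\qquad [k]=\{0,1,\ldots,k-1\}.
\]
The \emph{out shuffle} and the \emph{in shuffle} on $k$ piles are given by
\[
 \sigma(an+b)=kb+a,\qquad \iota(an+b)=kb+(k-1-a)\qquad(a\in[k],\ b\in[n]).
\]
Permutations act on the left. Our subject is the group
\[
 G=G_{k,n}=\langle\sigma,\iota\rangle .
\]
In the notation of \cite{AMP} it is $\Sh(\langle\mathrm{Rev}(k)\rangle,n)$, where $\mathrm{Rev}(k)$ reverses the order of the piles.

Both shuffles commute with the \emph{mirror} $\nu(x)=L-x$. If $N$ is odd, they also fix the centre $L/2$ and preserve the parity of each position. Accordingly, for even $N$ we regard $\Omega$ as one \emph{class}. For odd $N$ we split the noncentral positions into two classes by parity. Let $W$ consist of the permutations of $\Omega$ that commute with $\nu$ and preserve each class. Then $G\leq W$, and
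\[
 W\cong\begin{cases}
 C_2\wr\Sym(N/2),&N\text{ even},\\
 \bigl(C_2\wr\Sym(\lfloor\frac{N+1}4\rfloor)\bigr)\times\bigl(C_2\wr\Sym(\lfloor\frac{N-1}4\rfloor)\bigr),&N\text{ odd}.
 \end{cases}
\]
We write $W'$ for its derived subgroup. For even $N$, let $\sgn$ be the sign on cards and $\bsgn$ the sign on the mirror pairs $\{x,\nu x\}$.

Diaconis, Graham and Kantor \cite{DGK} determined $G_{2,n}$ for every $n$. The problem for general $k$ goes back to the end of their paper, and Medvedoff and Morrison \cite{MM} posed it again; see \cite[Section~1]{JMVZ}. Johnson, Manny, Van Cott and Zhang \cite{JMVZ} solved the case in which $k$ and $n$ are powers of a common integer. The general case is the subject of Conjecture~5.3 of Xia, Zhang, Zhang and Zhu \cite{XZZZ}. Progress on other shuffle groups has been much faster. After the work of Amarra, Morgan and Praeger \cite{AMP}, the groups $\Sh(\Sym(k),n)$ were classified in \cite{XZZZ}, and Marsh \cite{Marsh} classified $\Sh(P,n)$ whenever $P$ contains the standard $k$-cycle. These classifications use the transitivity of the pile group from the outset. For $k\geq3$ the pile group of $G_{k,n}$ is intransitive, and it is not even clear what the orbits of $G_{k,n}$ on cards are.

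\begin{theorem}\label{thm:main}
There is an effectively computable function $n_0$ with the following property. Suppose that $k$ and $n$ are not powers of a common integer, and that $n\geq n_0(k)$ or $k\geq n_0(n)$. Then $W'\leq G_{k,n}\leq W$. More precisely:
\begin{enumerate}[(i)]
\item If $N$ is even, then
\[
 G_{k,n}=\begin{cases}
 W,&(k,n)\equiv(2,2)\text{ or }(3,2)\pmod4,\\
 \ker\bsgn,&(k,n)\equiv(2,1)\pmod4,\\
 \ker(\sgn\cdot\bsgn),&(k,n)\equiv(2,3)\pmod4,\\
 \ker\sgn\cap\ker\bsgn,&\text{otherwise}.
 \end{cases}
\]
\item If $N$ is odd, then $G_{k,n}$ is the full preimage of the subgroup of $W/W'\cong C_2^4$ generated by $\sigma$ and $\iota$. In particular, $|G_{k,n}:W'|\leq4$.
\end{enumerate}
\end{theorem}

As in \cite{XZZZ,Marsh}, we separate the powers of $k$ from the deck size:
\[
 N=k^dt,\qquad d\geq1,\qquad k\nmid t.
\]
Call a tuple of cards \emph{proper} if its entries are noncentral and lie in different mirror pairs. Call two tuples \emph{equivalent} if they lie in the same $G$-orbit. Most of the paper is devoted to the following statement, in which the threshold does not depend on $d$.

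\begin{theorem}\label{thm:trans}
Let $k\geq2$ and $r\geq1$, and let $t$ be sufficiently large in terms of $k$ and $r$. Then two proper $r$-tuples are equivalent whenever their corresponding entries lie in the same class. If $d=1$ and $k\neq3$, one is carried to the other by a word of length $O_{k,r}(\log N)$ in $\sigma^{\pm1},\iota^{\pm1}$.
\end{theorem}

\begin{theorem}\label{thm:diam}
Fix $k\geq2$ and $d\geq1$ with $k^d\neq3$. As $t\to\infty$, the diameter of $G_{k,n}$ with respect to $\sigma^{\pm1},\iota^{\pm1}$ is $\Theta(N\log N)$.
\end{theorem}

Our substitute for a transitive pile group is arithmetic. Away from the ends of the deck, $\iota^m\sigma^{-m}$ acts on residues modulo $k^m$ as an affine map with multiplier $(N+1)/(N-1)$. Suitable powers of such maps are translations, which let us choose one digit of each of $r$ cards freely (Section~\ref{sec:free}). Repeated use of this freedom steers the cards to within a bounded distance of a fixed target (Section~\ref{sec:steer}). We then remove the bounded error (Section~\ref{sec:exact}). The use of conjugates of a pile permutation as digit operations comes from \cite{JMVZ,XZZZ,Marsh}, and the idea of extracting translations from them appears in \cite{Marsh}. The classification of finite simple groups is used once, in Section~\ref{sec:group}, and is not needed for Theorems~\ref{thm:trans} and~\ref{thm:diam}.

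\section{Pile numbers and parity}

Put $\Delta(a)=k-1-2a$ for $a\in[k]$, and extend $\Delta$ to $\Z$ with period $k$. The elements $\beta=\iota\sigma^{-1}$ and $\rho=\sigma^{-1}\beta\sigma$ satisfy
\[
 \beta(x)=x+\Delta(x),\qquad \rho(an+b)=an+b+\Delta(a)n .
\]
Thus $\beta$ reverses each block of $k$ consecutive cards, $\rho$ reverses the order of the piles, and $G=\langle\sigma,\beta\rangle$.

\begin{lemma}\label{lem:piles}
We have $\langle G_{k,n},\nu\rangle=\langle G_{n,k},\nu\rangle$. If $k^j$ is a proper divisor of $N$ and $j\geq1$, then the out and in shuffles on $k^j$ piles are $\sigma^j$ and $\iota^j$.
\end{lemma}

\begin{proof}
The out shuffle on $n$ piles is $\sigma^{-1}$, and $\nu\rho$ reverses each block of $n$ consecutive cards. This gives the first assertion. For the second, $\sigma$ fixes $0$ and $L$ and multiplies $x$ by $k$ modulo $N-1$, while $\iota$ multiplies $x+1$ by $k$ modulo $N+1$.
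\end{proof}

\begin{proposition}\label{prop:signs}
If $N$ is even and $W'\leq G$, then $G$ is as stated in Theorem~\ref{thm:main}(i).
\end{proposition}

\begin{proof}
Put $c=\lfloor k/2\rfloor\lfloor n/2\rfloor$. The involution $\beta$ has $n\lfloor k/2\rfloor$ transpositions on cards and $c$ transpositions on mirror pairs.

Suppose that $g\in W$ has $I$ inversions and sends $J$ cards from the first half of the deck to the second. Grouping the inversions by the mirror pairs involved gives $\sgn(g)=(-1)^J$ and $\bsgn(g)=(-1)^{(I-J)/2}$. For $g=\sigma$ we have $J=c$ and $I=\binom k2\binom n2=ck^\circ n^\circ$, where $m^\circ$ is the largest odd integer not exceeding $m$. Hence the values of $(\sgn,\bsgn)$ are as follows.
\[
\begin{array}{c|ccccc}
(k,n)\bmod4&(2,2)&(3,2)&(2,1)&(2,3)&\text{otherwise}\\\hline
\sigma&(-,+)&(-,-)&(+,+)&(-,-)&(+,+)\\
\beta&(+,-)&(+,-)&(-,+)&(-,-)&(+,+)
\end{array}
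\]
The result follows because $W'=\ker\sgn\cap\ker\bsgn$.
\end{proof}

\section{Digit coordinates and a model on the integers}

Until the end of Section~\ref{sec:seeds}, we fix $k$ and $r$. Implied constants depend only on these two numbers, and $t$ is large in terms of those constants. Maps are applied to tuples entrywise, and $e_1,\ldots,e_r$ are the standard basis vectors. We put
\[
 q=k^{r-1},\qquad R=3q+5,\qquad \eps=k^{-R}.
\]

Let $\gamma=(1-N)^{-1}=1+N+N^2+\cdots$, a $k$-adic integer. For $x\in\Z$, define the \emph{digits} $a_l(x)\in[k]$ by
\[
 \gamma x=\sum_{l\geq0}a_l(x)k^l .
\]
We call $l$ the \emph{level} of $a_l$. The digits below level $m$ determine $x$ modulo $k^m$, and conversely. A tuple $Z\in\Z^r$ is \emph{spanning} if the vectors $\Delta(a_0(Z)),\ldots,\Delta(a_{R-1}(Z))$ span $\Q^r$.

For a card $x$ we have $\sigma^{-1}(x)=(x+aL)/k$, where $a=x\bmod k$. Iterating gives
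\begin{equation}\label{eq:inverse}
 k^m\sigma^{-m}(x)=x+L\sum_{l<m}a_l(x)k^l,\qquad a_l(x)=\sigma^{-l}(x)\bmod k.
\end{equation}
Here we use that the sum is the only integer $A\in[0,k^m)$ for which $k^m\mid x+LA$. In particular, $a_{m-1}(x),\ldots,a_0(x)$ are the leading digits in a base $k$ expansion of $\sigma^{-m}(x)/L$. Also $\Delta(a_l(\nu x))=-\Delta(a_l(x))$.

Define maps of $\Z$, and groups generated by them, by
\[
 B_l(x)=x+k^l\Delta(a_l(x)),\qquad \Gamma_m=\langle B_0,\ldots,B_{m-1}\rangle .
\]
Since $\gamma=1+k^dt\gamma$, we have
\begin{equation}\label{eq:flip}
 \gamma B_l(x)=\gamma x+k^l\Delta(a_l(x))+k^{l+d}\,t\gamma\,\Delta(a_l(x)).
\end{equation}
So $B_l$ is an involution which replaces $a_l$ by $k-1-a_l$ and changes no other digit below level $l+d$. The group $\Gamma_m$ commutes with translation by $k^m$. Formula \eqref{eq:flip} also shows \emph{shift invariance}: if all subscripts in a word are raised by $j$, the new word acts on the digits from level $j$ onwards as the old word acts on the digits from level $0$ onwards, and its displacements are multiplied by $k^j$.

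We only use levels $m\leq d+O(1)$. An element of $\Gamma_m$ is \emph{short} if it is given as a product of $O(1)$ factors $(B_hB_{h+1}\cdots B_{h'})^{\pm1}$ with $h\leq h'<m$.

\begin{lemma}\label{lem:lift}
Let $g\in\Gamma_m$ be short, and let the entries of $Z\in\Omega^r$ lie in $[\eps L/2,(1-\eps/2)L]$. If $gZ=Z+k^jY$ with $j\geq d$ and $Y\in\Z^r$, then $Y=O(1)$, and $\sigma^{-j}Z$ is equivalent to $\sigma^{-j}Z+Y$.
\end{lemma}

\begin{proof}
By \eqref{eq:inverse}, $\sigma^l\beta\sigma^{-l}(x)\equiv B_l(x)\pmod L$ for every card $x$. The two sides are therefore equal if $0<B_l(x)<L$. At every intermediate stage, a short word has moved an integer by $O(k^m)=O(L/t)$. Hence $Y=O(1)$, and replacing each $B_l$ by $\sigma^l\beta\sigma^{-l}$ gives an element of $G$ that sends $Z$ to $Z+k^jY$. These two tuples have the same digits below level $j$. Now apply \eqref{eq:inverse}.
\end{proof}

\section{A free digit}\label{sec:free}

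Let $w$ be the least integer with $2^w\geq r!\,k^{r+2}$, and put $M_0=R+2w+2$.

\begin{proposition}\label{prop:free}
Let $Z\in\Z^r$ be spanning, and let $d+M_0\leq m\leq d+O(1)$. For every $Y\in\Z^r$ there is a short $g\in\Gamma_m$ such that
\[
 gZ\equiv Z+k^{m-1}Y\pmod{k^m}.
\]
\end{proposition}

\begin{proof}
Put $K=k^m$, and replace $\gamma$ by an integer congruent to it modulo $K$. Since $k\nmid t$, there is a prime $p$ with $v_p(t)<v_p(k)$.

For $0\leq h\leq R$ put $K_h=k^{m-h}$ and $E_h=B_hB_{h+1}\cdots B_{m-1}$. For $x\in\Z$ put
\[
 J_h(x)=1+2\sum_{l=h}^{m-1}a_l(x)k^{l-h}.
\]
The factors of $E_h$ act in decreasing order of level, so each of them reads an original digit of $x$. Therefore
\[
 E_h(x)=x+k^h\bigl(K_h-J_h(x)\bigr).
\]
It follows that $E_h$ fixes the digits below level $h$ and multiplies $J_h$ by $\kappa=1-2\gamma$ modulo $2K_h$.

We use a standard fact. Suppose that $c$ is congruent to $1$ modulo $4$ and modulo every prime divisor of $Q$. Then the powers of $c$ modulo $Q$ are exactly the residues congruent to $1$ modulo $\gcd(c-1,Q)$. Indeed, $v_u(c^z-1)=v_u(c-1)+v_u(z)$ for every prime $u\mid Q$.

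Take $c=\kappa^2$ and $Q=2K_h$. Then $c-1\equiv4\gamma^2N\pmod Q$, so $\gcd(c-1,Q)=\gcd(4N,Q)$. This number divides $Q/p^w$, because $m-h\geq d+w+1$ and $v_p(t)<v_p(k)$. Hence
\[
 \kappa^{2z}\equiv1+2K_h/p^w\pmod{2K_h}
\]
for some $z\leq2k^{m-d}=O(1)$. The short element $U_h=E_h^{2z}$ then satisfies
\[
 \gamma U_h(x)\equiv\gamma x+(K/p^w)J_h(x)\pmod K.
\]

Let $\mathcal X\subset(\Z/K\Z)^r$ be the set of tuples congruent to $Z$ modulo $k^{m-w}$. Each $U_h$ preserves $\mathcal X$. The residue of $J_h$ modulo $p^w$ depends only on the digits below level $h+w\leq m-w$. Thus $U_h$ acts on $\mathcal X$ as a translation. Since $kJ_{h+1}-J_h=\Delta(a_h)$, for $h<R$ the element $U_{h+1}^kU_h^{-1}$ acts on $\mathcal X$ by
\[
 \gamma X\longmapsto\gamma X+(K/p^w)\,\Delta(a_h(Z)).
\]
As $Z$ is spanning, the lattice generated by the vectors $\Delta(a_h(Z))$ contains $A\Z^r$ for some determinant $A$ with $1\leq A\leq r!\,k^r$. So short elements translate the entries of $\gamma X$ independently by arbitrary elements of a subgroup of $\Z/K\Z$ of order at least $p^w/A\geq k^2$. Every coset of this subgroup meets every interval of $k^{m-2}$ consecutive residues.

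Given $X\in\mathcal X$ and $a\in[k]^r$, we can therefore choose one of these translations $V$ with $a_{m-2}(VX)=a$. As $B_{m-2}$ preserves $\mathcal X$, we obtain
\[
 V^{-1}B_{m-2}V(X)\equiv X+k^{m-2}\Delta(a)\pmod K.
\]
The vectors $\Delta(a)$ generate a group containing $2\Z^r$, and $2\Z^r+k^2\Z^r\supseteq k\Z^r$. So $O(1)$ such moves give the required element.
\end{proof}

\section{Steering}\label{sec:steer}

Put $M_1=M_0+2R+3$. A \emph{seed} is a spanning tuple of cards with entries in $[\eps L,(1-\eps)L]$. A tuple $X\in\Omega^r$ is \emph{free} if, for some $j\in[d+M_0,d+M_1]$, the tuple $\sigma^jX$ is spanning and has entries in $[\eps L/2,(1-\eps/2)L]$.

By Proposition~\ref{prop:free} with $m=j+1$ and Lemma~\ref{lem:lift}, a free tuple $X$ is equivalent to tuples $X+Y$ that represent every residue vector modulo $k$. Let $C=O(1)$ be a bound for the absolute values of the entries of these vectors $Y$. If $k$ is odd, the entries are even, because all values of $\Delta$ are even.

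Put $\Delta_0=1$ for even $k$ and $\Delta_0=2$ for odd $k$. Fix a \emph{pattern} $(\pi_i)_{i\in\Z}$ in $[k]^r$, of period $2^r<R$, such that $\Delta(\pi_i)$ runs through all vectors with entries $\pm\Delta_0$. Put
\[
 \theta=\sum_{j\geq1}\pi_{-j}k^{-j}\in[0,1]^r,\qquad \ell=\lceil\log_kL\rceil .
\]
In one period, no coordinate of the pattern is constant. So if $2^r$ consecutive terms of the pattern are the leading base $k$ digits of a real vector, its entries lie in $[k\eps,1-k\eps]$.

\begin{proposition}\label{prop:steer}
Let $\xi$ be obtained from $\theta$ by changing the four coefficients with $\ell-3\leq j\leq\ell$ arbitrarily within $[k]^r$. Every seed is equivalent to a tuple $X$ with
\[
 \|X-L\xi\|_\infty\leq\frac C{k-1}+1 .
\]
If $k$ is odd and $N$ is even, the parities of the entries of $X$ may be prescribed.
\end{proposition}

\begin{proof}
Starting from the seed $X_0$, we construct equivalent tuples
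\[
 X_{i+1}=\sigma^{-1}(X_i+Y_i),\qquad \|Y_i\|_\infty\leq C .
\]
We say that $u_i=(X_i+Y_i)\bmod k$ is \emph{written} at time $i$. Thus
\begin{equation}\label{eq:step}
 kX_{i+1}=X_i+Y_i+Lu_i .
\end{equation}
If $i\geq R$ and $X_i$ is free, we choose $Y_i$ so that $u_i=\pi_i$. Otherwise we take $Y_i=0$.

Call time $i$ \emph{primed} if the entries of $X_i$ lie in $[\eps L,(1-\eps)L]$ and the vectors $\Delta(u_i),\ldots,\Delta(u_{i+R-1})$ span $\Q^r$. Time $0$ is primed. We make two observations.

(a) \emph{If time $i$ is primed, then $X_{i+j}$ is free for all $j\in[d+M_0,d+M_1]$.} Put $Z=X_i+\sum_{l<j}k^lY_{i+l}$. It differs from $X_i$ by $O(L/t)$, so its entries lie in $[\eps L/2,(1-\eps/2)L]$. By \eqref{eq:step},
\[
 k^jX_{i+j}=Z+L\sum_{l<j}u_{i+l}k^l .
\]
Comparing with \eqref{eq:inverse} gives $Z=\sigma^jX_{i+j}$ and $a_l(Z)=u_{i+l}$ for $l<j$. So $Z$ is spanning.

(b) \emph{If the pattern is written at all times in $[i-R,i+R)$, then time $i$ is primed.} The spanning condition is clear. By \eqref{eq:step}, $X_i/L$ is within $O(1/L)$ of a vector whose leading digits are $\pi_{i-1},\ldots,\pi_{i-R}$, which gives the other condition.

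Put $T=d+M_0+R$. By (a) and (b), if all times in $[a,b]$ are primed, then so are all times in $[a+T,b+T+1]$. Hence all times in $[gT,gT+g]$ are primed, for every $g\geq0$. In particular, all times from $T^2$ onwards are primed. From time $T^2+d+M_1$ onwards, every $X_i$ is free.

At this stage we may depart from the pattern on a block of at most four consecutive times. Such a block prevents the use of (b) for at most $2R+3$ values of $i$, whereas the interval in (a) contains $2R+4$ integers. So all later tuples remain free. The same holds for two such blocks that are more than $M_1+2R$ apart.

Stop at a sufficiently late time $i$ divisible by $2^r$, having written the first $\ell$ coefficients of $\xi$ at times $i-1,\ldots,i-\ell$. By \eqref{eq:step},
\[
 \|X_i-L\xi\|_\infty\leq C\sum_{j\geq1}k^{-j}+Lk^{-\ell}\leq\frac C{k-1}+1 .
\]
If $k$ is odd and $N$ is even, then \eqref{eq:step} gives $X_{i+1}\equiv X_i+u_i\pmod2$. So we can prescribe the final parities by changing one earlier written vector by $0$ or $\pm1$ in each entry. In all, $O(d^2+\log N)$ steps suffice.
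\end{proof}

\begin{lemma}\label{lem:near}
Let $X=L\theta+O(1)$ and $j\leq d+O(1)$. Then the entries of $Z=\sigma^jX$ lie in $[\eps L,(1-\eps)L]$, and $a_l(Z)=\pi_{l-j}$ for $0\leq l<j$.
\end{lemma}

\begin{proof}
We have
\[
 k^jX-L\sum_{l<j}\pi_{l-j}k^l=L\sum_{i\geq1}\pi_{-j-i}k^{-i}+O(L/t).
\]
The entries of this tuple lie in the stated interval. By \eqref{eq:inverse}, it equals $Z$ and has the stated digits.
\end{proof}

\section{Exact translations}\label{sec:exact}

For $\varphi\in\Z/k\Z$, define an involution of $\Z$ by $\tau_\varphi(y)=y+\Delta(y+\varphi)$. If $g\in\Gamma_i$, then $g^{-1}B_ig$ preserves each \emph{line} $x+k^i\Z$ and acts on it by
\begin{equation}\label{eq:phase}
 x+k^iy\longmapsto x+k^i\tau_\varphi(y),\qquad \varphi=a_i(gx).
\end{equation}
We call $\Phi_i(x)=\{a_i(gx):g\in\Gamma_i\}$ the set of \emph{phases} of $x$ at level $i$. A set $\Phi\subseteq\Z/k\Z$ \emph{drifts} if $\langle\tau_\varphi:\varphi\in\Phi\rangle$ has an infinite orbit on $\Z$.

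\begin{lemma}\label{lem:drift}
A set $\Phi$ drifts if it has at least three elements. If $k$ is even, it also drifts if two of its elements differ by $k/2$ or by $1$.
\end{lemma}

\begin{proof}
Suppose that all orbits are finite. Let $\psi(y)$ be $y$ minus the mean of its orbit. Then $\psi$ has period $k$, and
\[
 \psi(\tau_\varphi y)-\psi(y)=\Delta(y+\varphi)\qquad(\varphi\in\Phi).
\]
Multiply by $\sin(\pi\Delta(y+\varphi)/k)=\sin(\pi(1+2y+2\varphi)/k)$, which changes sign under $\tau_\varphi$, and sum over $y$ modulo $k$. This gives
\[
 -2\sum_y\psi(y)\sin\frac{\pi(1+2y+2\varphi)}k=\sum_{a\in[k]}\Delta(a)\sin\frac{\pi\Delta(a)}k>0 .
\]
Thus the points $\exp(2\pi\sqrt{-1}\,\varphi/k)$ with $\varphi\in\Phi$ lie on a straight line that misses the origin. There are at most two of them, and they are not antipodal.

Finally, $\tau_0\tau_1(y)=y+2$ unless $y\equiv-2\pmod k$. For even $k$, every odd $y$ therefore has an infinite orbit. Any other pair of adjacent phases is conjugate to this one by a translation.
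\end{proof}

Call the deck \emph{exceptional} if $k=3$, $d=1$, and $|\Phi_i(x)|\leq2$ for all $x\in\Z$ and all $i\leq d+M_1$.

\begin{proposition}\label{prop:exact}
Suppose that the deck is not exceptional. If $X=L\theta+O(1)$, then $X$ is equivalent to $X+\Delta_0e_s$ for every $s$.
\end{proposition}

\begin{proof}
We work with a tuple $Z=(z_1,\ldots,z_r)\in\Z^r$ whose digit vectors below level $m-1$ are consecutive terms of the pattern. The number $m=d+O(1)$ will be chosen in Step~3, independently of $Z$.

\emph{Step 1: drifting phases.} First suppose that $(k,d)\neq(3,1)$. Put $i=d+M_0$ and fix $s$. Proposition~\ref{prop:free} gives short elements $g_a\in\Gamma_i$, for $a\in[k]$, that change $a_{i-1}(z_s)$ to $a$ and keep its lower digits. Let $\Phi\subseteq\Phi_i(z_s)$ be the set of phases given by
\[
 g_a,\qquad B_{i-d}\,g_a,\qquad B_{i-d-1}\,g_a,\qquad B_{i-d}B_{i-d-1}\,g_a\qquad(a\in[k]).
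\]
We claim that $\Phi$ drifts. Note that $t\Delta_0\not\equiv0\pmod k$.

By \eqref{eq:flip}, $B_{i-d}$ adds $t\Delta(a_{i-d})$ to the digit at level $i$, modulo $k$. The map $B_{i-d-1}$ adds $\pm t\gamma\Delta_0$ to the number formed by the digits from level $i-1$ onwards, and this increment is not divisible by $k$. So $B_{i-d-1}$ changes the digit at level $i$ by $f$ or by $f+1$, for a fixed $f$. The choice is decided by the carry from level $i-1$, and both values occur as $a$ varies.

If $d\geq2$, neither $g_a$ nor $B_{i-d-1}$ alters $a_{i-d}$. Hence $\Phi$ contains a set $\varphi+\{0,\delta,\delta',\delta+\delta'\}$, where $\delta=\pm t\Delta_0$ and $\delta'\in\{f,f+1\}$ are both nonzero modulo $k$. This set has at least three elements unless $\delta=\delta'=k/2$. In either case Lemma~\ref{lem:drift} applies.

Let $d=1$, and suppose that $\Phi$ does not drift. Then $|\Phi|\leq2$, so all differences in $\Phi$ lie in a set $\{0,\pm\delta\}$. This set contains $f$, $f+1$ and every $t\Delta(a)$. The first two show that $\delta$ is a unit modulo $k$. Then $t\Delta_0=\pm\delta$ shows that $t$ is a unit. Modulo $k$, the function $\Delta$ takes $k$ values if $k$ is odd, and $k/2$ nonzero values if $k$ is even. Hence $k\leq4$. For $k=2$ or $4$ we have $\delta=\pm1$, contrary to Lemma~\ref{lem:drift}. As $k=3$ is excluded, the claim follows.

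Now suppose that $(k,d)=(3,1)$. By hypothesis, $|\Phi_{i'}(x)|=3$ for some $x$ and some $i'\leq d+M_1$. Put $i=d+M_0+i'$. Applying Proposition~\ref{prop:free} at the levels $d+M_0,\ldots,i-1$ in turn, we give $z_s$ the digits $a_0(x),\ldots,a_{i'-1}(x)$ at these levels. By shift invariance, the new entry has three phases at level $i$. They are given by short elements, since $i=O(1)$. In this case we apply Step~2 to the new tuple, and conjugate the resulting translation back to $Z$.

\emph{Step 2: translating one entry.} An infinite orbit on $\Z$ contains two points that are congruent modulo $k$. So by \eqref{eq:phase}, some short product of conjugates $g^{-1}B_ig$ moves a point of $z_s+k^i\Z$ by a nonzero multiple of $k^{i+1}$. Its $k!$-th power has the form
\begin{equation}\label{eq:velocity}
 h(x)=x+v(x),\qquad v(x)\in k^{i+1}\Z,\qquad v(x+k^{i+1})=v(x).
\end{equation}
The displacements of each $\tau_\varphi$ sum to zero over a period, so the same is true of any product of these maps. Therefore $v$ is not constant on $z_s+k^i\Z$.

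By Proposition~\ref{prop:free}, there are short $g',g''\in\Gamma_{i+1}$ such that $v(g'Z)$ and $v(g''Z)$ differ in entry $s$ and in no other entry. The conjugates $g'^{-1}hg'$ and $g''^{-1}hg''$ translate every tuple congruent to $Z$ modulo $k^{i+1}$ by $v(g'Z)$ and $v(g''Z)$, respectively. Their quotient translates entry $s$ alone. Doing this for each $s$ and taking powers, we find a positive multiple $A=O(k^{i+1})$ of $k^{i+1}$ such that short elements translate all these tuples by each $Ae_s$.

\emph{Step 3: the length of the translation.} Choose $m=d+O(1)$ so that $k^{m-2}$ is at least the upper bound for $A$. Let $Z'\equiv Z\pmod{k^{i+1}}$ and $a\in[k]^r$. The multiples of $\gamma A$ modulo $k^{m-1}$ are spaced at most $k^{m-2}$ apart. So $O(1)$ translations by the vectors $Ae_s$ make the digit vector of $Z'$ at level $m-2$ equal to $a$. Apply $B_{m-2}$ and translate back. The result is $Z'+k^{m-2}\Delta(a)$.

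These moves generate all translations by $2k^{m-2}e_s$. Hence a short element sends $Z$ to $Z+\Delta_0k^{m-1}e_s$. Take $Z=\sigma^{m-1}X$, and apply Lemmas~\ref{lem:near} and~\ref{lem:lift}.
\end{proof}

For an exceptional deck we instead choose the target with more care.

\begin{proposition}\label{prop:exceptional}
Suppose that the deck is exceptional. Then we may take $C=4$. Moreover, $\xi$ in Proposition~\ref{prop:steer} can be chosen so that any two tuples within distance $3$ of $L\xi$ that are congruent modulo $2$ are equivalent.
\end{proposition}

\begin{proof}
For $k=3$, the map $\tau_\varphi$ interchanges $y$ and $y+2$ when $y\equiv-\varphi\pmod3$, and fixes the remaining integers. Let $S_i(x)$ be the orbit of $0$ under the $\tau_\varphi$ with $\varphi\in\Phi_i(x)$, where $i\leq d+M_1$. As there are at most two phases, $S_i(x)$ consists of at most three consecutive even integers. By \eqref{eq:phase},
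\[
 \Gamma_{i+1}x=\Gamma_ix+3^iS_i(x).
\]
By induction these orbits are finite. Since $\Gamma_i$ commutes with translation by $3^i$, the points of $\Gamma_ix$ are distinct modulo $3^i$. So the points of $\Gamma_{i+1}x$ congruent to $x$ modulo $3^i$ form the set $x+3^iS_i(x)$. This gives $C=4$.

Put $j=d+M_0$. Let $X=L\theta+O(1)$ and $Z=\sigma^jX$. For an entry $z$ of $Z$, the points of $\Gamma_{j+3}z$ congruent to $z$ modulo $3^j$ form the set
\[
 z+3^j\bigl(S_j(z)+3S_{j+1}(z)+9S_{j+2}(z)\bigr).
\]
By Proposition~\ref{prop:free}, the digit vectors of $Z$ at levels $j$, $j+1$ and $j+2$ can be chosen arbitrarily. Hence each of the three sets has three elements, and the bracket consists of $27$ consecutive even integers. Moreover, all $27^r$ combinations of these points lie in the orbit of $Z$.

Now apply Lemma~\ref{lem:lift}. For each $s$, the integers of either parity near $L\theta_s$ are partitioned into runs of $27$, and two tuples are equivalent if their corresponding entries lie in the same run. The midpoints between adjacent runs form two progressions of difference $54$, one for each parity. The possible values of $L\xi_s$ form an $81$-term progression with difference in $(1/3,1]$. One of these values is at distance more than $3$ from every midpoint. Choose such a value for each $s$.
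\end{proof}

\section{Completion of multiple transitivity}\label{sec:seeds}

It remains to produce a seed from an arbitrary proper tuple.

\begin{lemma}\label{lem:seed}
Assume Theorem~\ref{thm:trans} for $(r-1)$-tuples, an empty hypothesis if $r=1$. Then every proper $r$-tuple is equivalent to a seed.
\end{lemma}

\begin{proof}
Let $m$ be maximal with $7k^m\leq n$, so that $N<k^{m+5}$. Say that an $(r-1)$-tuple has a \emph{full list} on $q$ consecutive levels if its digit vectors there run through $[k]^{r-1}$.

We choose an $(r-1)$-tuple $X'$ with entries in $[n/3,2n/3]$. Then $\rho X'$ is obtained by adding $(k-1)n$ to each entry. Divide the levels below $m$ into blocks of length $q$. Require $X'$ to have a full list on the even-numbered blocks, and $\rho X'$ to have one on the odd-numbered blocks. These conditions can be met one level at a time by choosing $X'$ modulo $k^m$. The interval $[n/3,2n/3]$ contains $2k^m$ consecutive integers, so for odd $N$ we can also prescribe the parities. The full lists show that $X'$ is proper.

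Move the first $r-1$ entries of the given tuple to $X'$. If the last entry is now within $n/4$ of $0$ or $L$, apply $\rho$. We obtain a proper tuple $Z=(X,y)$ whose entries are at distance at least $n/4\geq k^{-3}L$ from $0$ and $L$. Any $3q$ consecutive levels below $m$ contain a full list for $X$.

Let $0\leq h\leq m-3q$, and suppose that $\sigma^{-h}Z$ is not spanning. The full list shows that there is a unique $\lambda\in\Q^{r-1}$ with
\begin{equation}\label{eq:relation}
 \Delta(a_l(y))=\lambda\cdot\Delta(a_l(X))\qquad(h\leq l<h+R).
\end{equation}
It also shows that $\lambda\cdot\Delta(a)\in\Delta([k])$ for every $a\in[k]^{r-1}$. Taking entries $\Delta(a_s)=\pm(k-1)$ with suitable signs gives $\sum_s|\lambda_s|\leq1$. Changing one entry of $a$ by $1$ shows that $2\lambda_s$ is an even integer. Hence $\lambda=0$ or $\lambda=\pm e_s$ for some $s$. If \eqref{eq:relation} holds for two consecutive values of $h$ in our range, the two vectors $\lambda$ agree, because the two windows share a full list.

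Suppose that no $h$ in this range gives a spanning tuple. Then \eqref{eq:relation} holds with a single $\lambda$ for all $l<m+5$. These digits determine a card, so $y$ equals $\nu y$, or an entry of $X$, or the mirror of an entry of $X$. This is impossible because $Z$ is proper.

Let $h$ be least such that $\sigma^{-h}Z$ is spanning. If $h\leq3q$, its entries are at distance at least $k^{-3q-3}L$ from $0$ and $L$, since $\sigma^{-1}$ reduces this distance by a factor of at most $k$. If $h>3q$, then the levels in $[h-3q,h)$ contain a full list for $X$, and \eqref{eq:relation} holds on them. On these levels each entry of $Z$ therefore has a digit different from $0$ and a digit different from $k-1$. By \eqref{eq:inverse}, the entries of $\sigma^{-h}Z$ are then at distance at least $k^{-3q}L$ from $0$ and $L$. In both cases $\sigma^{-h}Z$ is a seed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
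We use induction on $r$. By Lemma~\ref{lem:seed}, we may assume that both tuples are seeds. Use Proposition~\ref{prop:steer} to steer them to a common target $L\xi$. If the deck is exceptional, take $\xi$ from Proposition~\ref{prop:exceptional}; otherwise take $\xi=\theta$.

If $k$ is odd, we can arrange that the resulting tuples are congruent modulo $2$. For odd $N$ this is the hypothesis on classes, and for even $N$ it is the last part of Proposition~\ref{prop:steer}. In the exceptional case, both tuples are within distance $3$ of $L\xi$, and Proposition~\ref{prop:exceptional} completes the proof. Otherwise $O(1)$ applications of Proposition~\ref{prop:exact} carry one tuple to the other.

If $d=1$, short elements give words of length $O(1)$ in the shuffles. Lemma~\ref{lem:seed} and Proposition~\ref{prop:steer} each use $O(\log N)$ shuffles. This proves the length bound.
\end{proof}

\section{From multiple transitivity to the derived subgroup}\label{sec:group}

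We use the following consequence of the classification of finite simple groups: a finite $6$-transitive permutation group contains the alternating group \cite[Theorem~4.11]{Cameron}.

\begin{proposition}\label{prop:derived}
There is a function $t_0$ such that $W'\leq G$ whenever $t\geq t_0(k)$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:trans} with $r\leq6$. Consider a class with $M$ mirror pairs, and let $H\leq C_2\wr\Sym(M)$ be the group induced on it by $G$. Then $H$ is $6$-transitive on the pairs, so it induces $\Alt(M)$ or $\Sym(M)$ on them.

Suppose that $H\cap C_2^M\leq\langle\nu\rangle$. The subgroup of $H$ that stabilizes each of three given pairs then has at most two composition factors of order $2$. But it induces $C_2^3$ on their six cards, by Theorem~\ref{thm:trans}. So $H\cap C_2^M$ contains an element other than $1$ and $\nu$. A commutator with a lift of a suitable $3$-cycle has weight two, and hence $H$ contains the even weight subgroup $E$ of $C_2^M$. Since
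\[
 (C_2\wr\Sym(M))/E\cong C_2\times\Sym(M),
\]
it follows that $H$ contains the derived subgroup $E\rtimes\Alt(M)$. This completes the proof for even $N$.

For odd $N$, the group $G_0=G\cap W'$ is normal of index at most $4$ in the two-generator group $G$. It contains $G'$, so it projects onto both perfect factors of $W'$. Suppose that $G_0\neq W'$. By Goursat's lemma, $G_0$ then identifies the simple quotients of the two factors. Thus both classes have the same number $M$ of pairs, and $G_0$ preserves a bijection between the two sets of pairs, since $M>6$. So $G_0$ has an orbit of size $M$ on the product of these two sets. But $G$ is transitive on that product, which gives $M^2\leq4M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $W'$ depends only on $N$, and it is perfect when $N$ is large. Since $\nu$ is central in $W$, any inclusion $W'\leq\langle G,\nu\rangle$ implies $W'\leq G$. By Lemma~\ref{lem:piles}, it is therefore enough to fix $k$ and let $n$ be large.

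If $t\geq t_0(k)$, apply Proposition~\ref{prop:derived}. Otherwise $t$ takes one of finitely many values. For each of them, $t\geq2$ and the integers $k$ and $t$ are multiplicatively independent. Lemma~\ref{lem:piles} gives
\[
 G_{t,k^d}\leq\langle G_{k^d,t},\nu\rangle\leq\langle G_{k,n},\nu\rangle .
\]
Write $N=t^{d'}t'$ with $t\nmid t'$. For fixed $t$ and $t'$, the equation $k^d=t^{d'-1}t'$ has at most one solution $(d,d')$, which can be found by comparing prime factorizations. Hence $t'\geq t_0(t)$ for all but finitely many $d$. For these $d$, Proposition~\ref{prop:derived} with $t$ piles gives $W'\leq G_{t,k^d}$, and so $W'\leq G$.

Part (i) now follows from Proposition~\ref{prop:signs}, and part (ii) is immediate. Every threshold used above is effective.
\end{proof}

\section{The diameter}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
We show that $W'\leq G$ and that every element of $W'$ has length $O(N\log N)$. The upper bound then follows because $W/W'$ has bounded order. The lower bound follows by counting words, since $\log|W'|=\Theta(N\log N)$. By Lemma~\ref{lem:piles} we may replace $k$ by $k^d$, so assume that $d=1$ and $k\neq3$.

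We first construct an element of bounded length and bounded support. Take $h$ as in \eqref{eq:velocity}, and put $c=i+1=O(1)$. Let $h_j$ be obtained by raising all subscripts in $h$ by $j$, and let $v_j$ be its displacement. By shift invariance, $v_j$ is a nonconstant function of the digits at levels $j,\ldots,j+c-1$, with values in $k^{j+c}\Z$. As in Lemma~\ref{lem:lift}, we regard $h_j$ as an element of $G$ that acts by this formula except within $O(1)$ of the ends of the deck.

As a function of $\gamma x$, the displacement $v_2$ is constant on aligned blocks of $k^2$ residues. Since $k\nmid n$, we have $k^2\nmid2n$. So if $v_2$ had period $2n$, it would agree on any two consecutive blocks and be constant. Hence it does not have period $2n$. Away from the ends of pile $a$, the element $\rho h_2\rho$ has displacement $v_2(x+\Delta(a)n)$. Its displacements in piles $0$ and $1$ therefore differ on some residue class modulo $k^{c+2}$. This residue class contains a class $S$ modulo $k^{2c+2}$ on which $v_{c+2}\neq0$.

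Put $f_1=(\rho h_2\rho)^{k^c}$ and $f_2=h_{c+2}^{\,b}$, where $b$ is a large constant. Away from the multiples of $n$, the displacements of both elements are multiples of $k^{2c+2}$ and are periodic with that period. So $g=f_1f_2f_1^{-1}f_2^{-1}$ has bounded support.

For large $b$, the element $f_2$ carries many cards $z\in S$ from well on one side of position $n$ to well on the other. For all of them, $f_1f_2(z)-f_2f_1(z)$ is the same nonzero integer. If $N$ is odd, these cards occur in both parities. Hence each class contains a card $x$ with $g(x)\notin\{x,\nu x\}$.

We finish with the classical commutator argument for $3$-cycles. By Theorem~\ref{thm:trans}, there is an element $u$ of length $O(\log N)$ that fixes $x$ and moves every other mirror pair in the support of $g$ out of that support. Put $g_1=ugu^{-1}$ and $y=g_1(x)$. On the support of $g$, the element $g_1$ agrees with $\tau=(x\ y)(\nu x\ \nu y)$. Therefore
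\[
 g_1gg_1^{-1}g^{-1}=\tau\cdot g\tau g^{-1},
\]
which is a $3$-cycle on $\{x,y,g(x)\}$ multiplied by its mirror image. By Theorem~\ref{thm:trans} with $r=3$, every such mirrored $3$-cycle within a class belongs to $G$ and has length $O(\log N)$. Any even permutation of the mirror pairs of a class is induced by $O(N)$ of these elements. Interchanging the two cards in each of two pairs of a class requires two of them. So every element of $W'$ is a product of $O(N)$ mirrored $3$-cycles.
\end{proof}

\section{Consequences and scope}

Together with the power case of \cite{JMVZ}, Theorem~\ref{thm:main} determines $G_{k,n}$ for each $k$ and all but finitely many $n$, and for each $n$ and all but finitely many $k$. In this range it settles the structure problem of \cite[Conjecture~5.3]{XZZZ}. The closing section of \cite{JMVZ} asks when the in and out shuffles generate every centrally symmetric permutation. For fixed $k$ and large $n$, this happens exactly when $k\equiv2$ or $3\pmod4$ and $n\equiv2\pmod4$.

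Theorem~\ref{thm:diam} includes the ordinary faro shuffles whenever the power of $2$ dividing $N$ is fixed. Babai, Kantor and Lubotzky \cite{BKL} obtained diameter $O(N\log N)$ for specially constructed generators of the alternating group. Here that order is attained by the shuffles themselves. We make no claim about the diameter when $k^d=3$, or about uniformity in $d$.

We have not estimated $n_0(k)$, and we do not classify the decks below this threshold. Conjecture~5.3 of \cite{XZZZ} is therefore not proved for every pair $(k,n)$. Some restriction is necessary in Theorem~\ref{thm:main}: the group $G_{2,12}$ involves $M_{12}$ \cite{DGK}, and $G_{3,4}$ has order only $60$ \cite{JMVZ}.

\begin{thebibliography}{9}

\bibitem{AMP} C.~Amarra, L.~Morgan and C.~E.~Praeger, \emph{Generalised shuffle groups}, Israel J. Math. 244 (2021); arXiv:1908.05128.

\bibitem{BKL} L.~Babai, W.~M.~Kantor and A.~Lubotzky, \emph{Small-diameter Cayley graphs for finite simple groups}, European J. Combin. 10 (1989), 507--522.

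\bibitem{Cameron} P.~J.~Cameron, \emph{Permutation Groups}, London Math. Soc. Student Texts 45, Cambridge University Press, 1999.

\bibitem{DGK} P.~Diaconis, R.~L.~Graham and W.~M.~Kantor, \emph{The mathematics of perfect shuffles}, Adv. in Appl. Math. 4 (1983), 175--196.

\bibitem{JMVZ} S.~Johnson, L.~Manny, C.~A.~Van Cott and Q.~Zhang, \emph{A look at generalized perfect shuffles}, Involve 14 (2021), 813--828.

\bibitem{Marsh} B.~Marsh, \emph{Cyclic shuffle groups: universal two-transitivity and complete classification}, arXiv:2608.12526 (2026).

\bibitem{MM} S.~Medvedoff and K.~Morrison, \emph{Groups of perfect shuffles}, Math. Mag. 60 (1987), 3--14.

\bibitem{XZZZ} B.~Xia, J.~Zhang, Z.~Zhang and W.~Zhu, \emph{A complete classification of shuffle groups}, arXiv:2304.01037.

\end{thebibliography}

\end{document}
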